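\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\def\C{{\mathbb C}}\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}\def\P{{\mathbb P}}\def\B{{\mathbb B}}
\def\O{{\mathcal O}}\def\E{{\mathcal E}}\def\K{{\mathcal K}}\def\L{{\mathcal L}}
\def\T{{\mathcal T}}\def\X{{\mathcal X}}\def\PP{{\mathcal P}}
\def\Ms{{\mathcal M}^{\rm st}}\def\Mp{{\mathcal M}^{\rm pst}}
\def\Ig{{\mathfrak I}}\def\kg{{\mathfrak k}}\def\mg{{\mathfrak m}}
\def\Pic{\mathrm{Pic}}\def\Hom{\mathrm{Hom}}\def\End{{\mathcal E}nd_0}
\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{lm}[thry]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[thry]{Remark}
\newtheorem{ex}[thry]{Example}
\newtheorem*{pb}{Problem}
\numberwithin{equation}{section}

\begin{document}
\title[Analytic cycles and families of extensions]{Analytic cycles and families of extensions in instanton moduli spaces over class VII surfaces}
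\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ms$ be the moduli space of stable rank 2 bundles with $c_2=0$ and determinant $\K$ on a minimal Kato surface with $\deg_g\K<0$. For every value of $b_2$ we determine the Zariski closures of the families of extensions in $\Ms$. They are connected submanifolds of the expected dimension. We give all the inclusions between them and, for $b_2\geq3$, their homological boundaries at all circles of reductions. In particular $\Ms$ is connected. Teleman had obtained partial incidence relations for $b_2=3$ from a boundary formula in flip passages. We also extend that formula to arbitrary analytic sets, and show, without using a global spherical shell, that a $k$-dimensional analytic set with non-zero boundary reaches at least $2^{k-1}$ circles of reductions.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

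Throughout, $X$ is a minimal class VII surface with $b:=b_2(X)>0$ and $H_1(X,\Z)\simeq\Z$, $\K$ is its canonical bundle, and $g$ is a Gauduchon metric with $\kg:=\frac12\deg_g\K<0$. Such metrics exist \cite[Lemma 2.3]{Te2}. Let $\Ms\subset\Mp$ be the moduli spaces of stable and of polystable rank 2 bundles with $c_2=0$ and determinant $\K$. The first is a complex manifold of dimension $b$ (Remark \ref{reg}), and the second is compact \cite[Theorem 1.11]{Te2}.

Put $\Ig:=\{1,\dots,b\}$, and let $(e_i)_{i\in\Ig}$ be a basis of $H^2(X,\Z)$ with $e_i\cdot e_j=-\delta_{ij}$ and $\sum e_i=c_1(\K)$. For $I\subset\Ig$ write
$$\bar I:=\Ig\setminus I,\qquad e_I:=\sum_{i\in I}e_i,\qquad s_n(I):=\begin{cases}-1&n\in I\\ \phantom{-}1&n\notin I.\end{cases}$$
If $c_2(\E)=0$ and $\det\E=\K$, a saturated rank 1 subsheaf $\L\subset\E$ is a subbundle, and $c_1(\L)=e_I$ for some $I$ \cite[Proposition 1.1]{Te2}. We call $I$ the \emph{type} of $\L$, and $\E$ an \emph{extension of type $I$}. The split polystable bundles with a summand of type $J$ form a circle $C_J$. The sets $J$, $\bar J$ give the same circle, and $\Mp\setminus\Ms$ is the union of these $2^{b-1}$ circles of reductions.

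For $I\subsetneq\Ig$ and small $\varepsilon>0$, the non-split extensions of type $I$ with $\kg-\varepsilon<\deg_g\L<\kg$ form a locally closed submanifold $\PP^I\subset\Ms$ of dimension $b-|I|$ \cite[Remark 1.1]{Te4}. Let $Z_I$ be its Zariski closure in $\Ms$.

The real blow up of $\Mp$ along $C_J$ has a boundary which is a $\P^{b-1}$-bundle over $C_J$. An analytic set $Z\subset\Ms$ of pure dimension $k\geq1$ has a Borel--Moore boundary there, which we write as
\begin{equation}\label{mJ}
\delta_J[Z]=(-1)^{|J|-1}\,m_J(Z)\,[C_J]\otimes w_{k-1},\qquad m_J(Z)\in\Z .
\end{equation}
Here $w_{k-1}$ is the class of a linear $\P^{k-1}$, and the conventions are those of \cite{Te4}, recalled in section \ref{flip}.

\begin{pb} Describe $Z_I$, decide which families $\PP^J$ it contains, and compute the numbers $m_J(Z_I)$.
\end{pb}

This problem comes from Teleman's program for finding curves on class VII surfaces \cite{Te1}, \cite{Te2}, \cite{Te5}; the first two articles treat $b=1$ and $b=2$. The closest earlier work is \cite{Te4}. Its main theorem expresses the boundary of an analytic set through an intersection product in a local model, provided no component of the set lies in the two families of extensions which end at the circle. Teleman deduces that, if $b=3$ and $X$ is not an Enoki surface, the four circles lie in one component of $\Mp$, and each $Z_{\{i\}}$ is 2-dimensional and contains \emph{some} curve $\PP^J$ with $|J|=2$. He points out that the closures $Z_I$ are hard to describe even on Kato surfaces.

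We solve the problem on all minimal Kato surfaces. The global spherical shell conjecture, which says that every minimal class VII surface with $b_2>0$ is a Kato surface, is proved in the recent preprints \cite{OAI}, \cite{Li}. By that theorem, our solution applies to every $X$ as above. None of our proofs uses it.

The answer depends on the sequence of blow ups which defines $X$. Let $\B=\B_0\subset\C^2$ be a ball centred at $O_0=0$. For $1\le n\le b$, let $\pi_n:\B_n\to\B_{n-1}$ be the blow up of $O_{n-1}$, $D_n$ its exceptional curve, and $O_n\in D_n$. Put $\pi:=\pi_1\circ\dots\circ\pi_b$, and let $\sigma$ be a holomorphic embedding of a neighbourhood of $\bar\B$ in $\B_b$ with $\sigma(0)=O_b$. A minimal Kato surface is obtained from $\bar\B_b\setminus\sigma(\B)$ by gluing the two boundary spheres with $\sigma\circ\pi$ \cite{Ka}, \cite{Dl}. We number the basis so that $e_n$ is the class of the total transform of $D_n$.

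Using $\sigma$, extend the local rings $(R_n,\mg_n)$ of the points $O_n$ to a $b$-periodic sequence $\dots\subset R_{n-1}\subset R_n\subset\cdots$, and choose periodically local equations $x_n\in R_n$ of the $D_n$. Regard $I\subsetneq\Ig=\Z/b$ as a periodic subset of $\Z$. For $p\notin I$ and $n\geq p$ put
$$u_{p,n}:=\prod_{j=p}^n x_j^{s_j(I)} .$$
Since $\mg_{n-1}R_n=x_nR_n$, one has $u_{p,n}\in\mg_n$ until the first index $q(p)\in(p,\infty]$ at which it is a unit of $R_n$. We call $[p,q(p)]$ a \emph{block}. The \emph{parent} $p(n)$ of $n\in I$ is the largest $p$ whose block contains $n$. Let $I^*\subset I$ be the set of elements which have a parent, and $I^\circ:=I\setminus I^*$ the set of \emph{orphans}. If no $O_n$ lies on two exceptional curves, this is the usual matching of brackets, the elements of $I$ being the closing ones.

\begin{thry}\label{A} Let $X$ be a minimal Kato surface and $I\subsetneq\Ig$.
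\begin{enumerate}[1.]
\item $Z_I$ is a connected submanifold of dimension $b-|I|$, in which the stable extensions of type $I$ are dense. One has $Z_\emptyset=\Ms$, so $\Ms$ is connected.
\item For $J\subsetneq\Ig$,
$$\PP^J\subset Z_I\iff I\subset J\subset\Ig\setminus p(I^*).$$
\end{enumerate}
\end{thry}

\begin{thry}\label{B} Suppose moreover $b\geq3$, and let $J\subset\Ig$. If $J$ contains some but not all of the elements of $I^\circ$, then $m_J(Z_I)=0$. Otherwise
$$m_J(Z_I)=\prod_{n\in I^*}\frac{s_n(J)-s_{p(n)}(J)}{2}\ \prod_{n\in I^\circ}s_n(J).$$
The closure of $Z_I$ in $\Mp$ meets $C_J$ if and only if $m_J(Z_I)\neq0$.
\end{thry}

\begin{ex} For $b\geq 2$, the hypersurface $Z_{\{i\}}$ contains $\PP^J$ exactly when $i\in J$ and $i-1\notin J$. So the curve found in \cite{Te4} for $b=3$ is unique, and it is $\PP^{\{i,i+1\}}$. For $b=4$ the answer depends on the surface: $Z_{\{2,3\}}$ contains $\PP^{\{2,3,4\}}$ if and only if $O_2$ lies on the strict transform of $D_1$.
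\end{ex}

Two further results concern arbitrary analytic sets and need no spherical shell. Theorem \ref{local} is a form of the boundary formula of \cite{Te4} with no hypothesis on the position of the set. The other extends the statement of \cite{Te4} on the four circles to every $b$ and to cycles of every dimension.

\begin{thry}\label{C} Let $X$ be any surface as in the first paragraph, and $Z\subset\Ms$ an analytic set of pure dimension $k\geq1$. Then $J\mapsto m_J(Z)$ is a polynomial of degree at most $b-k$ in $s_1(J),\dots,s_b(J)$. If it is not zero, $Z$ has non-zero boundary at no fewer than $2^{k-1}$ circles. In particular, all circles of reductions lie in one component of $\Mp$.
\end{thry}

On a Kato surface with $b\geq3$, Theorem \ref{B} shows that $Z_I$ attains this bound whenever $I^\circ=\emptyset$. This happens if $I$ has no two consecutive elements, so the bound is sharp at least for $k\geq b/2$. We keep the hypothesis $\deg_g\K<0$ of \cite{Te4}, and say nothing about other metrics.

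The key to Theorems \ref{A} and \ref{B} is that every polystable bundle, filtrable or not, extends to the ball across the spherical shell (Proposition \ref{chain}). It then becomes a periodic chain of elementary modifications, on which the contracting germ $\pi\circ\sigma$ acts like a Frobenius map. The equations we write for $Z_I$ imitate the partial Hasse invariants of Hilbert modular varieties \cite{GO}, and the blocks are a variant of the periodic semi-meanders of \cite{TX}. We borrow these ideas, but no result, from that theory.

\section{Flip passages and the boundary of an analytic set}\label{flip}

\subsection{The boundary as an equivariant multiplicity}

We recall the local model of \cite{Te3}, \cite{Te4}. Let $B$ be an annulus, and $f:B\to\R$ a function which vanishes transversally along a core circle $C$ and nowhere else. Orient $C$ as the boundary of $\{f\geq0\}$. Let $E=E'\oplus E''$ be a sum of holomorphic Hermitian bundles on $B$ of ranks $r'$, $r''$, with $r:=r'+r''>0$, on which $\C^*$ acts with weights $1$, $-1$. Put
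$$E^s:=E\setminus\big(E''|_{\{f\le0\}}\cup E'|_{\{f\geq0\}}\big),\qquad Q^s:=E^s/\C^* .$$
The $r$-dimensional complex manifold $Q^s$ is the interior of the \emph{blow up flip passage}, whose boundary is $\P(E'\oplus\bar E'')|_C$. It contains the submanifolds $P'_-:=\P(E')|_{\{f<0\}}$ and $P''_+:=\P(E'')|_{\{f>0\}}$.

Let $\tau$ be the Chern class of the line bundle on $Q^s$ whose sections are the functions of weight 1 on $E^s$. It has degree $1$ on the lines in the fibres of $P'_-$, and degree $-1$ on those of $P''_+$. It extends to the boundary as the hyperplane class.

Let $U\subset Q^s$ be an open collar of the boundary. Then $H^{2j}(U,\Z)=\Z\tau^j$ for $0\le j<r$. So, for an analytic set $Z$ of pure dimension $k\geq1$, the Poincar\'e dual of $Z\cap U$ is $m(Z)\tau^{r-k}$ for an integer $m(Z)$. By \cite[Corollary 3.10]{Te4}, $\delta[Q^s]=(-1)^{r''-1}[C]\otimes w_{r-1}$. Taking the cap product with $m(Z)\tau^{r-k}$ gives
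\begin{equation}\label{delta}
\delta[Z]=(-1)^{r''-1}m(Z)\,[C]\otimes w_{k-1}.
\end{equation}

An invariant analytic set of pure dimension $k$ in a fibre $E_x$ has a class $m\tau^{r-k}\in H^*_{S^1}(E_x,\Z)=\Z[\tau]$. The integer $m$ is its \emph{equivariant multiplicity}. For a complete intersection of weighted homogeneous equations, it is the product of their weights.

\begin{thry}\label{local} Let $Z\subset Q^s$ be any irreducible analytic set of dimension $k\geq1$, and $\hat Z\subset E^s$ its preimage. If $Z$ lies over a single point of $B$, then $\delta[Z]=0$. Otherwise, for all but countably many $x$ in the projection of $Z$, the closure of $\hat Z_x$ in $E_x$ is analytic, and (\ref{delta}) holds with $m(Z)$ equal to its equivariant multiplicity.
\end{thry}

\begin{proof} Suppose $Z\not\subset P'_-\cup P''_+$. By \cite[Theorem 3.9 (1)]{Te4}, the image of $Z\setminus(P'_-\cup P''_+)$ in $E'\otimes E''$ has analytic closure. The preimage of this closure in $E$ agrees with $\hat Z$ outside $E'\cup E''$. Hence the closure $\bar Z$ of $\hat Z$ in $E$ is analytic. Its equivariant class lies in $H^{2r-2k}_{S^1}(E,\Z)=\Z\tau^{r-k}$. It restricts to the dual of $Z$ on $E^s$, and to the class of the cycle $\bar Z\cdot E_x$ on $E_x$. If $Z$ lies over one point, this cycle is zero for the other $x$. If not, then outside a countable set of $x$ it is reduced and has no component in $E'_x\cup E''_x$, so it is the closure of $\hat Z_x$.

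Suppose $Z\subset P'_-$. Its dual in $P'_-$ is $d\tau^{r'-k}$, where $d$ is the degree of its general fibre. Since $P'_-$ is cut out by $r''$ equations of weight $-1$, we get $m(Z)=(-1)^{r''}d$. This is also the equivariant multiplicity in $E_x$ of a cone of degree $d$ in $E'_x$. The case $Z\subset P''_+$ is symmetric.
\end{proof}

\subsection{The holomorphic model}\label{model}

\begin{re}\label{reg} One has $H^2(\End\E)=0$ for all $[\E]\in\Mp$, also on Enoki surfaces (compare \cite[Proposition 1.3]{Te2}, \cite{BTT}). Indeed, a non-zero trace-free map $\E\to\E\otimes\K$ is nilpotent, because $H^0(\K^{2})=0$. Its kernel $\L$ then admits a non-zero map $\K\otimes\L^\vee\to\K\otimes\L$. So $\deg_g\L\geq0>\kg$, which is impossible. By Riemann--Roch, $h^1(\End\E)=b+h^0(\End\E)$.
\end{re}

All reductions are therefore regular, and Teleman's holomorphic model theorem \cite{Te3}, \cite[Theorem 2.2]{Te4} applies. For each $J$ it gives a flip passage with $r'=|\bar J|$, $r''=|J|$ over an annulus in $\Pic^{e_J}(X)$, whose circle is $C_J$. A collar $U_J$ of its boundary is biholomorphic to a punctured neighbourhood of $C_J$ in $\Mp$, and $P'_-$, $P''_+$ correspond to $\PP^J$, $\PP^{\bar J}$. Write $\tau_J$ for the class $\tau$. The Donaldson classes of $u\in H_2(X,\Z)$ and of a generator $h\in H_1(X,\Z)$ restrict to $U_J$ as
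\begin{equation}\label{nu}
\nu(u)=-\tfrac12\sum_n s_n(J)\langle e_n,u\rangle\,\tau_J,\qquad \nu(h)=\theta_J\tau_J,
\end{equation}
where $\theta_J\in H^1(C_J)$, and $\langle\theta_J,[C_J]\rangle$ is non-zero and independent of $J$. By (\ref{delta}), the number $m_J(Z)$ of (\ref{mJ}) is characterized by the fact that $Z\cap U_J$ is dual to $m_J(Z)\tau_J^{b-k}$.

\section{Bundles on Kato surfaces}

In this section and the next, $X$ is a minimal Kato surface. Put $F:=\pi\circ\sigma$. By the Schwarz lemma, $|F(z)|\le\theta|z|$ with $\theta<1$. We use the following standard facts \cite{Dl}. The surface $X$ is unchanged if we shrink $\B$, or if we shift the numbering, starting from a small ball around $O_n$. There are local biholomorphisms $\kappa_n:\B_n\setminus\{O_n\}\to X$ with $\kappa_n=\kappa_{n-1}\circ\pi_n$ off $D_n$, and $\kappa_b\circ\sigma=\kappa_0$. Finally, $X$ has finitely many curves.

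\subsection{Chains}

Call a bundle $\E$ on $X$ \emph{extendable} if $\kappa_0^*\E$ extends to a bundle $V_0$ on $\B$. Then $\kappa_b^*\E$ extends to a bundle $V_b$ on $\B_b$, with an isomorphism $\gamma:\sigma^*V_b\to V_0$. Double duals of direct images give extensions $V_n$ of all the $\kappa_n^*\E$. By Hartogs' theorem these are unique and functorial. Conversely, $V_b$ and $\gamma$ define a bundle on $X$. Every line bundle $\L$ is obtained in this way, with $L_n=\pi_n^*L_{n-1}(d_nD_n)$ if $c_1(\L)=\sum d_ne_n$. Indeed, multiplying $\gamma$ by constants sweeps out a component of $\Pic(X)$.

An extendable rank 2 bundle with determinant $\K$ is a \emph{chain} if
$$V_n|_{D_n}\simeq\O\oplus\O(-1)\quad\hbox{for all }n.$$
In this case the kernel of $V_n\to\O_{D_n}(-1)$ is trivial on $D_n$, so it equals $\pi_n^*V_{n-1}$. Put $W_n:=V_n(O_n)$. Then $V_n$ is determined by $V_{n-1}$ and a line $\ell_n\subset W_{n-1}$: if $(u,v)$ is a local frame of $V_{n-1}$ with $u(O_{n-1})\in\ell_n$, then $(u/x_n,v)$ is a local frame of $V_n$.

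Fix $V_0=\O^2$ and an identification of $\det V_0$ with the canonical bundle of $\B$. The sequences $\ell=(\ell_1,\dots,\ell_b)$ form a tower $\T$ of $\P^1$-bundles, of dimension $b$. A chain is given by a pair $(\ell,\gamma)$, with $\gamma$ compatible with determinants.

\begin{lm}\label{c2} Let $\beta:S'\to S$ be the blow up of a point of a compact surface, with exceptional curve $D$. Let $V'$ be a rank 2 bundle of degree $-1$ on $D$, and $V:=(\beta_*V')^{\vee\vee}$. Then $c_2(V')\geq c_2(V)$, and equality implies $V'|_D\simeq\O\oplus\O(-1)$.
\end{lm}

\begin{proof} This is well known. As $\det V'=\beta^*\det V(D)$, Riemann--Roch gives
$$c_2(V')-c_2(V)=\chi(V)-\chi(V')=\mathrm{length}(V/\beta_*V')+\mathrm{length}(R^1\beta_*V').$$
It remains to note that $R^1\beta_*V'$ surjects onto $H^1(V'|_D)$.
\end{proof}

We need the following case of Siu's Hartogs type theorem \cite{Si1}, \cite{Si2}. \emph{Let $\Delta$ be a disc, $P'\Subset P$ concentric bidiscs, and $\mathcal V$ a holomorphic vector bundle on $\Delta\times(P\setminus\bar P')$. If the slices $\mathcal V_\zeta$ extend to coherent sheaves on $P$ for all $\zeta$ in a non-empty open subset of $\Delta$, then $\mathcal V$ extends to a coherent sheaf on $\Delta\times P$.}

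\begin{pr}\label{chain} Every bundle $\E$ with $[\E]\in\Mp$ is a chain.
\end{pr}

\begin{proof} \emph{Step 1: deformation.} Following Kato \cite{Ka}, put $\sigma_\zeta(z):=\sigma(z+\zeta a)$, with $a\in\C^2$ chosen so that $F_\zeta:=\pi\circ\sigma_\zeta$ does not fix $0$ for small $\zeta\neq0$. The data $(\pi,\sigma_\zeta)$ define a holomorphic family of surfaces $X_\zeta$ over a disc $\Delta$. By Remark \ref{reg}, after shrinking $\Delta$, $\E$ extends to a family of bundles $\E_\zeta$ with determinant $\K_{X_\zeta}$.

For $\zeta\neq0$ the contraction $F_\zeta$ is biholomorphic near its fixed point $z_\zeta\neq0$, and its germ there defines a primary Hopf surface $H$. Iterating the gluing gives an open part of the universal cover of $X_\zeta$. This part is a proper modification of $\B\setminus\{z_\zeta\}$ with centres among the points $F_\zeta^j(0)$, and $X_\zeta$ is obtained from $H$ by $b$ blow ups. The points $F_\zeta^j(0)$ and $z_\zeta$ tend uniformly to $0$ as $\zeta\to0$.

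\emph{Step 2: extension for $\zeta\neq0$.} Let $\mathcal F$ be the double dual of the direct image of $\E_\zeta$ on $H$. By Lemma \ref{c2}, $c_2(\mathcal F)\le0$. If $\mathcal F$ were stable, it would carry a Hermite--Einstein metric \cite{Bu}. Since $b_2(H)=0$, it would then be projectively flat, given by an irreducible representation of $\pi_1(H)=\Z$ in $\mathrm{PU}(2)$. There is no such representation. So $\mathcal F$ has a saturated rank 1 subsheaf. As $c_2(\mathcal F)\le0$, it is an extension of line bundles, and these are flat.

On a punctured ball around $z_\zeta$, the pull-back of $\mathcal F$ is therefore an extension of $\O$ by $\O$. Its class $\eta$ is an eigenvector of $F_\zeta^*$, and is determined by the functional $\eta(\omega)=\int_{S^3}\eta\wedge\omega$ on holomorphic 2-forms. There is a constant $c$ with
$$\eta(\omega)=c^j\,\eta\big((F_\zeta^j)^*\omega\big)\quad\hbox{for all }j\geq 0 .$$
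If $\omega$ vanishes at $z_\zeta$ to a sufficiently large order $N$, the right side tends to zero. Thus $x^N\eta=y^N\eta=0$, where $x,y$ are coordinates centred at $z_\zeta$. The sections $x^N$, $y^N$ of the quotient therefore lift, and the bundle is the cokernel of a map $(\varphi,-y^N,x^N):\O\to\O^3$. The function $\varphi$ extends over $z_\zeta$, so the bundle extends coherently.

\emph{Step 3: extension for $\zeta=0$.} Choose bidiscs $P'\Subset P\Subset\B$ centred at $0$ such that $P\setminus\bar P'$ contains a sphere centred at $0$. Shrink $\Delta$ so that all the $F_\zeta^j(0)$ and $z_\zeta$ lie in $P'$. The family $(\E_\zeta)$ pulls back to a bundle on $\Delta\times(P\setminus\bar P')$. By Step 2, its slices over $\zeta\neq0$ extend coherently to $P$. By Siu's theorem, so does the slice over $0$. The double dual of this extension is a bundle on $P$, so $\kappa_0^*\E$ is trivial on $P\setminus\bar P'$. Sections of a bundle extend inwards across spheres, by Levi's theorem. The trivialization and its inverse therefore extend to $P\setminus\{0\}$, and $\E$ is extendable.

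\emph{Step 4: the splitting types.} Embed $\B$ in $\P^2$. Using a trivialization of $V_0$, extend each $V_n$ trivially to the corresponding blow up of $\P^2$. Then $c_2(V_0)=0$. Both $c_2(V_b)$ and $c_2(\E)$ equal the relative Chern number of $V_b$ on $\bar\B_b\setminus\sigma(\B)$, with respect to the trivializations of $V_0$ on the two boundary spheres. So $c_2(V_b)=0$, and equality holds in Lemma \ref{c2} for each $\pi_n$.
\end{proof}

\subsection{Families of chains}

\begin{pr}\label{versal} Let $[\E]\in\Mp$. There is a holomorphic family of chains $(\ell(s),\gamma(s))$ through $\E$, parametrized by a manifold $S$, whose Kodaira--Spencer map at $\E$ is onto $H^1(\End\E)$, and for which $\ell:S\to\T$ is a submersion.
\end{pr}

\begin{proof} Shrinking $\B$, we may suppose that the data $(\ell^0,\gamma)$ of $\E$ are defined near $\bar\B$. Extend $\gamma$ to a holomorphic family $\gamma_\ell$, for $\ell$ near $\ell^0$. Let $\Gamma$ be the Banach space of bounded holomorphic maps $\B\to\mathfrak{sl}_2$. The chains $(\ell,e^\psi\gamma_\ell)$, $\psi\in\Gamma$, have a Kodaira--Spencer map
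$$\mathrm{KS}:T_{\ell^0}\T\oplus\Gamma\to H^1(\End\E).$$
Infinitesimal changes of the trivialization of $V_0$ give an operator
$$D:\Gamma\to T_{\ell^0}\T\oplus\Gamma,\qquad D\phi=(\rho(\phi),\phi-T\phi).$$
Consider the subspace of finite codimension formed by the $\phi$ which vanish to high order at $0$. There $\rho(\phi)=0$, and $T\phi$ is the conjugate of $\phi\circ F$ by a fixed meromorphic matrix. Since $F(\bar\B)\subset\B$, Montel's theorem shows that $T$ is compact. So $D$ is Fredholm of index $-b$.

A trivialization of a first order deformation of $\E$ extends to all the $V_n$, by Hartogs' theorem. On $V_0$ it is given by a map $\phi$, which is bounded because $\phi-T\phi$ is. Hence $\ker\mathrm{KS}\subset\mathrm{im}\,D$. In the same way $H^0(\End\E)\subset\ker D$. Therefore
$$\mathrm{rank}\,\mathrm{KS}\geq\dim\mathrm{coker}\,D=b+\dim\ker D\geq b+h^0(\End\E)=h^1(\End\E).$$
Take for $S$ a neighbourhood of $\ell^0$ in $\T$ times a ball in a sufficiently large finite dimensional subspace of $\Gamma$.
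\end{proof}

If $\E$ is stable, we obtain two submersions
\begin{equation}\label{corr}
\T\longleftarrow S\longrightarrow\Ms .
\end{equation}
If $\E$ is split, $S$ submerses onto its Kuranishi space. So every polystable bundle close to $\E$ in $\Mp$ occurs in the family, with parameter close to the base point.

The local universal families on $\Ms$ are thus families of chains, and they are unique up to $\pm1$. This gives line bundles on $\Ms$:
$$\Lambda_{p,n}:=\Hom(W_{p-1}/\ell_p,W_{n-1}/\ell_n),\qquad\Lambda_n:=\Hom(\ell_n,W_{n-1}/\ell_n).$$

\subsection{Line subbundles}\label{sub}

Let $L_0\subset V_0$ be a line subbundle, and $L_n$ its saturation in $V_n$. The frames $(u/x_n,v)$ show inductively that $L_n$ is a subbundle, and that
$$L_n=\begin{cases}\pi_n^*L_{n-1}(D_n)&\hbox{if }L_{n-1}(O_{n-1})=\ell_n\\ \pi_n^*L_{n-1}&\hbox{otherwise.}\end{cases}$$
The set of $n\in[1,b]$ for which the first case occurs is the \emph{type} of $L_0$. If $L_0$ is \emph{invariant}, that is $\gamma(\sigma^*L_b)=L_0$, it defines a line subbundle of $\E$ of that type.

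Every line subbundle $\L\subset\E$ of type $J\neq\Ig$ arises in this way. Indeed, if a generator of $L_{n-1}$ vanishes at $O_{n-1}$ as a section of $V_{n-1}$, it is divisible by $x_n$ in $V_n$, so $n\in J$. Hence $L_{n-1}$ is a subbundle for $n\notin J$. So are the following $L_m$ and, by periodicity, all of them.

\begin{lm}\label{eigen} Let $A$ be a $2\times2$ matrix over $R_0$. Let $t\neq0$ be an eigenvalue of $A(0)$ of maximal modulus, with eigenvector $v_0$. There is $v\in R_0^2$ with $v(0)=v_0$ and $A\cdot(v\circ F)=tv$. It depends holomorphically on parameters if $A$, $t$ and $v_0$ do.
\end{lm}

\begin{proof} Choose a norm on $\C^2$ and a small ball on which $\|t^{-1}A\|\le\theta'$, where $\theta\theta'<1$. On the maps with $v(0)=v_0$, the map $v\mapsto t^{-1}A\cdot(v\circ F)$ is a contraction for the distance $\sup\|v(z)-v'(z)\|/|z|$.
\end{proof}

\section{The Zariski closures of the families of extensions}

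Fix $I\subsetneq\Ig$, and let $\X_I\subset\Ms$ be the set of all stable extensions of type $I$.

\begin{lm}\label{irr} $\X_I$ is connected and contained in $Z_I$.
\end{lm}

\begin{proof} Let $c_1(\L)=e_I$ and $\deg_g\L<\kg$. Then $h^0(\L^2\otimes\K^\vee)=0$, since the degree is negative. Also $h^2(\L^2\otimes\K^\vee)=h^0(\K^2\otimes\L^{-2})=0$, because $\K\cdot e_{\bar I}<0$, while $\K$ is non-negative on curves \cite[Lemma 1.2]{Te2}. The non-split extensions are therefore parametrized by a projective bundle $\Pi$ over the punctured disc $\{\deg_g\L<\kg\}$.

For a non-zero effective divisor $G$, let $\Sigma_G\subset\Pi$ be the analytic set where there is a non-zero map $\K\otimes\L^\vee(-G)\to\E$. A non-split extension fails to be stable exactly when it belongs to some $\Sigma_G$ with $\deg_gG\le\kg-\deg_g\L$. There are finitely many $G$ of bounded degree. Let $d\in(0,\infty]$ be the least degree of a $G$ with $\Sigma_G=\Pi$.

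The stable locus in $\Pi$ is open and lies over $\{\kg-d<\deg_g\L<\kg\}$. Over any relatively compact subannulus of this region, it contains the complement of finitely many proper analytic subsets. So it is a connected manifold. It maps holomorphically onto $\X_I$, and a non-empty open subset of it maps onto $\PP^I$. The identity principle concludes the proof.
\end{proof}

To prove Theorem \ref{A}.1 it now suffices to find a closed submanifold of $\Ms$, of dimension $b-|I|$, which contains $\X_I$ as a dense subset.

\subsection{Blocks and equations}

Call a finite interval $[p,m]$ a \emph{segment} if $p\notin I$, $p\le m\le q(p)$, and every block which begins in $(p,m]$ also ends there.

\begin{lm}\label{blocks}
\begin{enumerate}[1.]
\item If $p,p'\notin I$ and $p<p'\le q(p)<\infty$, then $q(p')<q(p)$. In particular a finite block is a segment, and has at most $b$ elements.
\item After a shift of the numbering, the parents of the elements of $I^*\cap[1,b]$ lie in $[1,b]$, and each $[1,m]$ with $m\le b$ is a disjoint union of segments and orphans.
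\item If $I^\circ\neq\emptyset$, all blocks are finite, $[1,b]$ is a disjoint union of maximal blocks and orphans, and $p(I^*)=\bar I$.
\end{enumerate}
\end{lm}

\begin{proof} 1. Put $q:=q(p)$. If $q(p')\geq q$, then $u_{p',q}\in R_q$. So $u_{p,q}=u_{p,p'-1}u_{p',q}\in\mg_q$, a contradiction. The bound on the length follows by taking $p'=p+b$.

2. If there is an infinite block, let one begin at $1$. Otherwise let a maximal block begin at $1$. This gives the claim on parents. Let $p_1<\dots<p_j$ be the beginnings in $[1,m]$ of the blocks which go beyond $m$, and put $p_{j+1}:=m+1$. By 1., the intervals $[p_i,p_{i+1}-1]$ are segments, and $[1,p_1-1]$ is a disjoint union of finite blocks and orphans.

3. The translates of an infinite block cover $\Z$, so all blocks are finite. By 1., each $p\notin I$ is then the parent of $q(p)$.
\end{proof}

We use this numbering from now on, and take indices in $[1,b]$. For a chain and a segment $[p,m]$, let
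$$N_{p,m}:V_{p-1}\otimes R_m\dashrightarrow V_m$$
be the inclusion divided by $\prod_{j\in I\cap[p,m]}x_j$. Its determinant is $u_{p,m}$, up to a unit. For $n\in I^*$ and $p=p(n)$, the interval $[p,n-1]$ is a segment. We impose successively, for increasing $n\in I^*$, the conditions
$$(*_n)\qquad\qquad \mathrm{im}\,N_{p,n-1}(O_{n-1})=\ell_n .$$
They make sense by the following lemma.

\begin{lm}\label{N} Let $[p,m]$ be a segment, and suppose $(*_j)$ holds for all $j\in I\cap[p,m]$. Then $N_{p,m}$ is holomorphic. It is an isomorphism if $m=q(p)$. Otherwise $N_{p,m}(O_m):W_{p-1}\to W_m$ has kernel $\ell_p$.
\end{lm}

\begin{proof} We use induction on $m-p$. For $m=p$ the matrix is $\mathrm{diag}(x_p,1)$ in adapted frames. If $m>p$, then $m\in I$; put $p':=p(m)\geq p$.

If $p'>p$, then $m=q(p')<q(p)$, and $[p,p'-1]$ is a segment. We have $N_{p,m}=N_{p',m}N_{p,p'-1}$, where $N_{p',m}$ is an isomorphism. The claim follows.

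If $p'=p$, write $N_{p,m-1}$ using a frame $(u,v)$ of $V_{m-1}$ with $u(O_{m-1})\in\ell_m$. By $(*_m)$, its second row has entries in $\mg_{m-1}$, and its first row has kernel $\ell_p$ at $O_{m-1}$. In the frame $(u/x_m,v)$, the matrix $N_{p,m}$ has the same first row, and its second row is divided by $x_m$. So it is holomorphic, and its determinant decides whether its rank at $O_m$ is 2 or 1.
\end{proof}

The proof works in families. Each condition $(*_n)$ determines $\ell_n$ holomorphically from the preceding lines. So the conditions define a closed connected submanifold $\T_I\subset\T$ of codimension $|I^*|$. It is a tower of $\P^1$-bundles, in which the $\ell_j$ with $j\notin I^*$ are free.

The conditions depend only on the isomorphism class of the chain. By (\ref{corr}) they define a closed submanifold $Y_I\subset\Ms$ of codimension $|I^*|$. On the locus of the preceding conditions, $(*_n)$ is the vanishing of the section of $\Lambda_{p(n),n}$ induced by $N_{p(n),n-1}$, and this section is transversal to zero. Hence
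\begin{equation}\label{class}
[Y_I]=\prod_{n\in I^*}c_1(\Lambda_{p(n),n})\cap[\Ms].
\end{equation}

\begin{lm}\label{test} Let $L_0\subset V_0$ be a line subbundle of type $J$. Let $n\in I^*$, and suppose that the conditions preceding $(*_n)$ hold. If $p(n)\notin J$, then $(*_n)$ holds if and only if $n\in J$. In particular, $\X_J\subset Y_I$ whenever $I^*\subset J\subset\Ig\setminus p(I^*)$ and $J\neq\Ig$.
\end{lm}

\begin{proof} Put $p:=p(n)$. The map $N_{p,n-1}$ sends $L_{p-1}$ into $L_{n-1}$, and $L_{p-1}(O_{p-1})$ is not its kernel $\ell_p$. So its image at $O_{n-1}$ is $L_{n-1}(O_{n-1})$.
\end{proof}

For $\ell\in\T_I$ and $0\le m\le b$, let $A_m:V_0\otimes R_m\to V_m$ be the inclusion divided by $\prod_{j\in I^*,\,j\le m}x_j$. It is holomorphic by Lemmas \ref{blocks}.2 and \ref{N}. Let $A$ be the matrix over $R_0$ of $\gamma\circ\sigma^*A_b$. A germ $v$ with $v(0)\ne0$ and $A\cdot(v\circ F)=tv$, $t\neq0$, spans an invariant line subbundle.

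\subsection{The case without orphans}

\begin{pr}\label{no-orphans} If $I^\circ=\emptyset$, then $\X_I$ is a dense subset of $Y_I$.
\end{pr}

\begin{proof} The inclusion follows from Lemma \ref{test}. Call $(\ell,v_0)\in\T_I\times W_0$ \emph{good} if
$$A_{p-1}(O_{p-1})v_0\notin\ell_p\quad\hbox{for all }p\notin I .$$
Let $(\ell,v_0)$ be good, and let $v$ be any germ with $v(0)=v_0$. By induction on $m$, the germ $A_mv$ generates a subbundle of $V_m$, and the type of $\O v$ agrees with $I$ on $[1,m]$. The inductive step is goodness if $m\notin I$, and Lemma \ref{test} if $m\in I$. The same induction shows that good pairs exist, since each $\ell_p$ with $p\notin I$ is free and has to avoid only one line. They form a Zariski open set, which is therefore dense.

Let $(\ell,\gamma)$ be a stable chain in $Y_I$. After a small deformation of $\ell$ in $\T_I$, we may suppose that the vectors $v_0$ which are not good form finitely many lines. In particular $A(0)\neq0$. Now replace $\gamma$ by $a\gamma$, where $a\in\mathrm{SL}_2(\C)$ is general and close to $1$. The matrix $aA(0)$ has non-zero trace, and none of these finitely many lines is an eigenline with non-zero eigenvalue. Lemma \ref{eigen} gives a line subbundle of type $I$. Since stability is open, the new chain is in $\X_I$.
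\end{proof}

\subsection{The case with orphans}\label{orph}

Suppose $r:=|I^\circ|>0$. We first remove the blocks. For a chain with $\ell\in\T_I$, put $V^\flat_0:=V_0$. For $n\notin I^\circ$ put $V_n^\flat:=\pi_n^*V^\flat_{n-1}$, and for $n\in I^\circ$ let $V_n^\flat$ be the modification of $V_{n-1}^\flat$ defined by $\ell_n$. This makes sense inductively: the isomorphisms $N_{p,q(p)}$ identify the germs of $V_m^\flat$ and $V_m$ at $O_m$ whenever $m$ is an orphan or the end of a maximal block.

This applies to $m=b$. So, after shrinking $\B$, the isomorphism $\gamma$ defines a bundle $\E^\flat$ on $X$. Its determinant is a fixed line bundle $\mathcal D$ with $c_1(\mathcal D)=e_{I^\circ}$. The map $\ell\mapsto(\ell_n)_{n\in I^\circ}$ is a submersion from $\T_I$ onto the corresponding $r$-dimensional tower, and its fibres are parametrized by the free lines $\ell_p$, $p\notin I$. Hence these lines can be varied without changing $\E^\flat$. Likewise, every small deformation of the data $((\ell_n)_{n\in I^\circ},\gamma)$ of $\E^\flat$ lifts to $\T_I$.

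The endomorphism $A(0)$ of $W_0$ has rank at most 1. Its trace $t$ is a holomorphic function on $Y_I$. On $Y_I^\times:=\{t\neq0\}$, Lemma \ref{eigen} gives an invariant line subbundle $M_0\subset V_0$ with fibre $\mathrm{im}\,A(0)$. This fibre is not killed by $A(0)$, so $M_{n-1}(O_{n-1})\neq\ell_n$ for $n\in I^\circ$. Thus $M_0$ defines in $\E^\flat$ the flat line bundle $\mathcal N_t$ with gluing constant $t$, and we get an extension
\begin{equation}\label{flat}
0\to\mathcal N_t\to\E^\flat\to\mathcal D\otimes\mathcal N_t^\vee\to0 .
\end{equation}

Put $\mathcal G_t:=\mathcal N_t^2\otimes\mathcal D^\vee$. One has $h^2(\mathcal G_t)=0$, because $\K\cdot(c_1(\K)+e_{I^\circ})<0$. So $h^1(\mathcal G_t)=r+h^0(\mathcal G_t)$. The degree of $\mathcal G_t$ takes negative values, so $h^0(\mathcal G_t)=0$ outside a discrete set of $t$. The first direct image of the family $(\mathcal G_t)$ on $\C^*$ commutes with base change. Its quotient by torsion is a rank $r$ bundle $\mathcal H$ on $\C^*$, which we trivialize.

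The image in $\mathcal H$ of the class of (\ref{flat}) is a holomorphic section $\xi$ of
$$\Hom\big(W_0/M_0(O_0),M_0(O_0)\big)^{\oplus r}\simeq\Lambda_n^{\oplus r}\qquad(n\in I^\circ)$$
over $Y_I^\times$. The isomorphism holds because $M_0(O_0)\simeq M_{n-1}(O_{n-1})\simeq W_{n-1}/\ell_n$, and the determinants of the $W_m$ are fixed.

\begin{pr}\label{orphans} The section $\xi$ is transversal to zero. Its zero locus $Z$ is closed in $\Ms$ and contains $\X_I$ as a dense subset. Moreover $t(Z)$ is relatively compact in $\C^*$.
\end{pr}

\begin{proof} \emph{Transversality.} Fix $t$. Vary the lines $\ell_n$, $n\in I^\circ$, and vary $\gamma$, keeping the induced gluings of the subbundle and of the quotient in (\ref{flat}). The derivative of the extension class is a linear map
$$\C^r\oplus H^\infty(\B)\to H^1(\mathcal G_t),$$
where $H^\infty(\B)$ is the space of bounded holomorphic functions. Repeat the proof of Proposition \ref{versal} with unipotent changes of trivialization. The operator $D:H^\infty(\B)\to\C^r\oplus H^\infty(\B)$ has index $-r$. Its image contains the kernel of our map, and its kernel contains $H^0(\mathcal G_t)$. So our map has rank at least $r+h^0(\mathcal G_t)$, and is onto. Composing $\gamma$ with a constant diagonal matrix, in a frame adapted to $M_0$, rescales $t$. Hence $(t,\xi)$ is a submersion along $Z$. In particular $Z$ is smooth of dimension $b-|I|$, and $t|_Z$ is a submersion.

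\emph{The inclusion $\X_I\subset Z$.} A stable chain with a line subbundle $\L$ of type $I$ lies in $Y_I$, by Lemma \ref{test}. The induced subbundle $\L^\flat\subset\E^\flat$ has fibre $\ell_n$ at every orphan $n$. So $A(0)$ kills $L_0(O_0)$ and is invertible on $W_0/L_0(O_0)$. Hence $t\neq0$, and $M_0$ is complementary to $L_0$. The two remain complementary after each modification. Thus $\L^\flat$ splits (\ref{flat}), and $\xi=0$.

\emph{Density.} The points of $Z$ with $h^0(\mathcal G_t)=0$ are dense. At such a point (\ref{flat}) splits. A complement of $\mathcal N_t$ is given by an invariant subbundle $L_0$, which has fibre $\ell_n$ at every orphan $n$. Keeping $\E^\flat$ fixed, move the free lines slightly and in increasing order, so that $\ell_p\neq L_{p-1}(O_{p-1})$ for all $p\notin I$. By Lemma \ref{test}, $L_0$ now has type $I$.

\emph{Closedness.} An invariant line subbundle of $V_0$ defines line subbundles of both $\E$ and $\E^\flat$. Their ratio is given by an exceptional divisor on $\B_b$, determined by the two types, and by the fixed gluing function $\prod_{j\in I^*}x_j$. So it belongs to a finite set of line bundles which does not depend on $\E$. Apply this to $M_0$ and $L_0$, for $[\E]\in\X_I$. The stability of $\E$ bounds both $\deg_g\mathcal N_t$ and $\deg_g(\mathcal D\otimes\mathcal N_t^\vee)$ from above. Since $\deg_g\mathcal N_t$ is a non-zero multiple of $\log|t|$, the set $t(\X_I)$ is relatively compact in $\C^*$. By density the same holds for $t(Z)$. So $Z$ is closed in $Y_I$, and hence in $\Ms$.
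\end{proof}

Lemma \ref{irr} and Propositions \ref{no-orphans} and \ref{orphans} give $Z_I=Y_I$ if $I^\circ=\emptyset$, and $Z_I=\{\xi=0\}\subset Y_I$ otherwise. Since $Y_\emptyset=\Ms$, this proves Theorem \ref{A}.1.

\section{Applications}

\subsection{Incidence relations}

\begin{proof}[Proof of Theorem \ref{A}.2]
Suppose $I\subset J\subset\Ig\setminus p(I^*)$. If $I^\circ=\emptyset$, Lemma \ref{test} gives $\PP^J\subset Y_I=Z_I$. Otherwise $J=I$, by Lemma \ref{blocks}.3.

Conversely, suppose $\PP^J\subset Z_I$. By Lemma \ref{irr}, $\X_J\subset Y_I$. We claim that every $n\in I^*$ satisfies $n\in J$ and $p(n)\notin J$. Let $n$ be the least counterexample, put $p:=p(n)$, and take a stable chain with an invariant subbundle $L_0$ of type $J$.

Lemma \ref{test} shows that $p\in J$. By minimality, no element of $I^*$ smaller than $n$ has parent $p$. So the open interval $(p,n)$ is a union of finite blocks. Therefore $N_{p,n-1}$ is the inclusion $V_{p-1}\to V_p$ followed by an isomorphism which maps $L_p$ onto $L_{n-1}$. Since $p\in J$, the image of $W_{p-1}$ in $W_p$ is complementary to $L_p(O_p)$. Thus $(*_n)$ gives $\ell_n\neq L_{n-1}(O_{n-1})$, that is $n\notin J$.

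Now move $\ell_n$ slightly, keeping $L_0$ and the earlier lines fixed. Deform the later lines so that $\ell_j=L_{j-1}(O_{j-1})$ for $j\in J$, and deform $\gamma$ so that $L_0$ remains invariant. The result is a stable extension of type $J$ which violates $(*_n)$. This contradiction proves the claim.

If $I^\circ=\emptyset$ we are done. Otherwise $p(I^*)=\bar I$, so $J\subset I$. The inequality $\dim\PP^J\le\dim Z_I$ then forces $J=I$.
\end{proof}

\subsection{The boundaries of the closures}

\begin{proof}[Proof of Theorem \ref{B}]
Write $s_n:=s_n(J)$. We first show that, on $U_J$,
\begin{equation}\label{weights}
c_1(\Lambda_{p,n})=\frac{s_n-s_p}{2}\,\tau_J,\qquad c_1(\Lambda_n)=s_n\tau_J .
\end{equation}
Suppose $|\bar J|\geq2$. It suffices to compare degrees on a line in a fibre of $\PP^J$ near $C_J$, where $\tau_J$ has degree 1. Over this line the universal extension is
$$0\to\O(1)\boxtimes\L\to\mathbb E\to\O\boxtimes(\K\otimes\L^\vee)\to0 .$$
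By section \ref{sub}, the pair $(\ell_n,W_{n-1}/\ell_n)$ is isomorphic to $(\O(1),\O)$ if $n\in J$, and to $(\O,\O(1))$ if $n\notin J$. This gives (\ref{weights}). If $|\bar J|\le1$, then $|J|\geq2$ because $b\geq3$. We then use a line in $\PP^{\bar J}$, on which the signs $s_n$ and the degree of $\tau_J$ are all reversed.

Next consider a split bundle in $C_J$. Each $\ell_n$ is the fibre of one of the two summands, according to the sign $s_n$, and all the maps $N_{p,m}$ are diagonal. The image of a diagonal matrix of rank 1 is complementary to its kernel. So the split bundle satisfies all the conditions $(*_n)$ if and only if $s_n\neq s_{p(n)}$ for all $n\in I^*$. In that case, if $I^\circ\neq\emptyset$, it has $t\neq0$ if and only if $s_n$ is constant on $I^\circ$.

The conditions are closed in families of chains, and $t$ is continuous on their locus. By Proposition \ref{versal} and the compactness of $C_J$, we may shrink $U_J$ so that one of the following three cases holds.
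\begin{enumerate}[(i)]
\item One has $s_n=s_{p(n)}$ for some $n\in I^*$. Then $Y_I\cap U_J=\emptyset$.
\item Case (i) does not hold, and $s_n$ is not constant on $I^\circ$. Then $|t|$ is as small as we wish on $Y_I\cap U_J$, so $Z_I\cap U_J=\emptyset$ by Proposition \ref{orphans}.
\item Neither holds. If $I^\circ=\emptyset$, then $Z_I=Y_I$. Otherwise $Y_I\cap U_J\subset Y_I^\times$, and $Z_I\cap U_J$ is the zero locus in $Y_I\cap U_J$ of a transversal section of $\Lambda_n^{\oplus r}$, for any $n\in I^\circ$.
\end{enumerate}
In the first two cases $m_J(Z_I)=0$, as asserted, and the closure of $Z_I$ misses $C_J$. In the third, (\ref{class}) and (\ref{weights}) give the asserted value. This value is $\pm1$, so $Z_I$ meets every neighbourhood of $C_J$.
\end{proof}

Put $k:=b-|I|$. The graph on $\Ig$ with edges $\{n,p(n)\}$ consists of $k$ stars, centred at the elements of $\bar I$, and of the orphans as isolated vertices. So $Z_I$ reaches exactly $2^{k-1}$ circles if $I^\circ=\emptyset$, and exactly $2^k$ circles otherwise.

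\subsection{Arbitrary analytic cycles}

Here $X$ is not assumed to be a Kato surface. The argument is that of \cite[Proposition 4.2]{Te4}, applied to all powers of the Donaldson classes.

\begin{proof}[Proof of Theorem \ref{C}]
Write $m_J:=m_J(Z)$ and $s(J):=(s_1(J),\dots,s_b(J))$. Formula (\ref{nu}) gives $\tau_{\bar J}=-\tau_J$, so $m_{\bar J}=(-1)^{b-k}m_J$. We claim that
\begin{equation}\label{orth}
\sum_{J\subset\Ig}(-1)^{|J|}m_J\,P(s(J))=0
\end{equation}
for every homogeneous polynomial $P$ of degree less than $k$.

If $\deg P\equiv k-1$ modulo 2, the terms of $J$ and $\bar J$ cancel. For the other parity we have $k\geq2$. Since $\Mp$ is compact and its reductions are regular, the evaluations of a Donaldson class on the boundaries of $[Z]$ add up to zero \cite[Proposition 4.1]{Te4}. Apply this to $\nu(h)\nu(u)^{k-2}$. By (\ref{mJ}) and (\ref{nu}), we obtain (\ref{orth}) for $P=(\sum_n\langle e_n,u\rangle s_n)^{k-2}$. These powers span the forms of degree $k-2$. The degrees $k-4,k-6,\dots$ follow, because $s_1^2=1$.

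Now $(-1)^{|J|}=\prod_ns_n(J)$, and the square-free monomials are an orthogonal basis of the functions on $\{\pm1\}^b$. So (\ref{orth}) says that $m$ involves no monomial of degree greater than $b-k$.

Suppose $m\neq0$. We use the classical bound for the support of a Reed--Muller codeword. Choose a monomial of $m$ of maximal degree. At least $k$ variables do not occur in it. For each choice of their values, $m$ restricts to a non-zero function of the remaining variables. So $m_J\neq0$ for at least $2^k$ sets $J$, that is, at $2^{k-1}$ circles or more.

Finally, let $Z$ be the component of $\Ms$ which contains $U_\emptyset$. Then $k=b$, so $m$ is constant, equal to $m_\emptyset=1$. Hence $Z$ contains every $U_J$.
\end{proof}

\end{document}
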